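\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pat}{\mathbf{q}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Brownian fluctuations of sliding paths]{Brownian fluctuations\\ of second class particles and of sliding paths\\ in random tableaux}
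\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maślanka and Śniady proved that in a uniformly random history of an exclusion process on a segment the second class particle follows a random arc of an ellipse. We find the next term of the asymptotics. For a history of length $n$ the deviation from the ellipse has order $n^{1/4}$, and after rescaling it converges to an explicit transform of a Brownian motion.

This follows from a functional central limit theorem for the sliding path in a uniformly random Young tableau of an arbitrary balanced shape. We also remove the continuity assumption from the law of large numbers of Maślanka and Śniady, and we prove their conjecture that iterated sliding paths are asymptotically independent.
\end{abstract}

\maketitle

\section{Introduction}

Our results can be phrased in terms of particles or in terms of Young tableaux. We begin with the particles, for which the answer is the most explicit.

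\subsection{TASEP with equiprobable histories}

\subsubsection{The setup}
Place on the sites $-N+1,\dots,M-1$, from left to right, $N-1$ first class particles, one \emph{second class particle} and $M-1$ holes. A move exchanges either a particle with a hole directly to its right, or a first class particle with the second class particle directly to its right. Put $n=MN$. Every maximal sequence of moves passes through exactly $n$ configurations and is called a \emph{history}. We choose a history uniformly at random. Let $u_k$ be the position of the second class particle in its $k$-th configuration, and let $u_0=0$.

\subsubsection{The law of large numbers}
Let $M,N\to\infty$ with $M/N\to\theta\in(0,\infty)$. Maślanka and Śniady \cite[Theorem~1.1]{MS22} proved that, uniformly over $t\in[0,1]$,
\begin{equation}\label{eq:LLN}
u_{\lceil tn\rceil}=t(M-N)+2\sqrt{n\,t(1-t)}\;S_n+o(\sqrt n)
\end{equation}
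in probability. The law of $S_n$ tends to the \emph{standard semicircle law}, with density $\frac2\pi\sqrt{1-s^2}$ on $[-1,1]$ and distribution function $F_{\SC}$. We fix the choice
\[S_n:=n^{-1/2}\left(u_{\lceil n/2\rceil}-\tfrac12(M-N)\right).\]

\subsubsection{The main result 1: fluctuations of the second class particle}
Throughout the paper $(B(t))_{t\in\R}$ is a standard two-sided Brownian motion with $B(0)=0$.

\begin{theorem}\label{thm:particle}
Jointly with $S_n\to S$, the random function
\[[0,1]\ni t\mapsto\frac{u_{\lceil tn\rceil}-t(M-N)-2\sqrt{n\,t(1-t)}\;S_n}{n^{1/4}}\]
converges in distribution, with respect to the supremum norm, to
\begin{equation}\label{eq:limit-rect}
t\mapsto\sqrt{\frac{2\pi}{3}}\,(1-S^2)^{1/4}\sqrt{t(1-t)}\;B\!\left(\frac{2t-1}{\sqrt{t(1-t)}}\right),
\end{equation}
extended by zero at $t\in\{0,1\}$. Here $S$ has the standard semicircle law and is independent of $B$.
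\end{theorem}

In particular the error in \eqref{eq:LLN} has the exact order $n^{1/4}$. No other choice of $S_n$ makes it $o(n^{1/4})$: by looking at $t=\frac12$, such a choice would differ from ours by $o(n^{-1/4})$, and the limit \eqref{eq:limit-rect} would vanish. The proof is given in Section~\ref{sec:particles}.

\subsection{Sliding paths in random tableaux}

\subsubsection{Notation}
We use the terminology of \cite{MS22}. Diagrams are drawn in the French convention. A box is identified with its lower left corner $(x,y)$, and its Russian coordinates are $u=x-y$ and $v=x+y$. In these coordinates the boundary of a diagram $\mu$ is the graph of a $1$-Lipschitz function $\omega_\mu$, the \emph{profile}. A diagram with $n$ boxes is \emph{$C$-balanced} if none of its rows and columns is longer than $C\sqrt n$.

Let $T$ be a standard tableau with $n$ boxes, and let $T|_{\le k}$ be its part with the entries $1,\dots,k$. \emph{Jeu de taquin} erases the smallest entry and then, for as long as possible, fills the empty box with the smaller of its right and upper neighbors. The result is denoted by $j(T)$, and the successive empty boxes form the \emph{sliding path}. If we subtract $1$ from the entries of $j(T)$ and write $n$ in the vacated box, we get the \emph{dual promotion} $\partial^*T$. The map $\partial^*$ permutes the standard tableaux of any given shape.

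The \emph{lazy sliding path} is the sequence $\pat_1,\dots,\pat_n$ in which $\pat_k=\pat_k(T)$ is the end of the sliding path of $T|_{\le k}$. We put $\pat_0=\pat_1$ and denote by $(u_k,v_k)$ the Russian coordinates of $\pat_k$. For rectangles this agrees with the earlier meaning of $u_k$, see Section~\ref{sec:particles}. For a uniformly random $T$ the \emph{evacuation path}, traced by the entry $n$ under the iterations of $j$, has the law of $(\pat_n,\dots,\pat_1)$ \cite[Proposition~9.1]{MS22}. Hence Theorems~\ref{thm:CLT} and~\ref{thm:LLN} below apply to evacuation paths as well.

\subsubsection{The main results 2, 3 and 4}
It is shown in \cite{MS22} that the sliding path follows a random \emph{meridian} for squares and, more generally, for balanced shapes whose geographic coordinate system is continuous. That assumption fails already for the $L$-shape. For all balanced shapes we obtain the fluctuations around the meridian (Theorem~\ref{thm:CLT}), the law of large numbers (Theorem~\ref{thm:LLN}), and the asymptotic independence of iterated sliding paths (Theorem~\ref{thm:indep}).

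\subsection{The content of the paper}
Section~\ref{sec:results} states the results on tableaux and compares them with earlier work. Section~\ref{sec:prelim} lists the tools which we quote, and Section~\ref{sec:meridians} treats the geometry of the meridians. The two main ingredients come next. In Section~\ref{sec:martingale} we show that a discrete version of the longitude is an exact martingale. In Section~\ref{sec:rigidity} we prove an estimate which converts this longitude into a position. The theorems are deduced in Sections~\ref{sec:proof-CLT}--\ref{sec:particles}.

\section{Limit shapes and fluctuations of sliding paths}\label{sec:results}

\subsection{The asymptotic setup}
The \emph{cotransition measure} $\nu_\mu$ of a diagram $\mu$ is the law of the $u$-coordinate of the largest entry in a uniformly random standard tableau of shape $\mu$. For a diagram $\lambda$ with $n$ boxes let $\sigma^\lambda$ be the image of $\nu_\lambda$ under $y\mapsto y/\sqrt n$.

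\begin{assumption}\label{ass}
The diagram $\lambda$ runs through a sequence of $C$-balanced diagrams such that $n=|\lambda|\to\infty$ and $\sigma^\lambda$ converges weakly to a measure $\sigma$. The tableau $T$ is a uniformly random standard tableau of shape $\lambda$.
\end{assumption}

The convergence of $\sigma^\lambda$ holds whenever the rescaled diagrams have a limit shape, because the cotransition measure depends continuously on the profile \cite[Theorem~6]{Rom04}.

\subsection{Geographic coordinates}
Let $\sigma$ be any probability measure on $[-C,C]$. Let $X$ and $W$ be freely independent, $X$ with the law $\sigma$ and $W$ semicircular with variance $1$. For $\alpha\in[0,1]$ we denote by $\sigma_\alpha$ the law of
\begin{equation}\label{eq:bridge}
\alpha X+\sqrt{\alpha(1-\alpha)}\;W,
\end{equation}
and by $F_\alpha$ its distribution function. For $0<\alpha<1$ this law has a continuous density $\rho_\alpha$. The \emph{meridian} with the \emph{longitude} $\psi\in[0,1]$ is the curve of quantiles
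\[\alpha\mapsto Q_\alpha(\psi):=\inf\{x\in\operatorname{supp}\sigma_\alpha:F_\alpha(x)\ge\psi\}.\]
For $0<\alpha<1$ we define the density along a meridian and the \emph{clock} of this meridian by
\[r(\alpha,\psi):=\rho_\alpha\big(Q_\alpha(\psi)\big),\qquad
\tau_\psi(\alpha):=\frac{\pi^2}{3}\int_{1/2}^{\alpha}r(t,\psi)^3\dd t.\]
We call $\psi$ \emph{regular} if $r(\alpha,\psi)>0$ for all $\alpha\in(0,1)$. By Lemma~\ref{lem:regular}, almost every $\psi$ is regular.

When $\sigma$ is replaced by $\sigma^\lambda$ we write $F^\lambda_\alpha$, $Q^\lambda_\alpha$, and so on. The \emph{longitude of the tableau} $T$ is
\[\Psi_n=\Psi_n(T):=F^\lambda_{1/2}\big(u_{\lceil n/2\rceil}/\sqrt n\big).\]

\subsection{The second main result. Fluctuations around a meridian}
Put
\[Z_n(\alpha):=n^{-1/4}\left(u_{\lceil\alpha n\rceil}-\sqrt n\;Q^\lambda_\alpha(\Psi_n)\right).\]
We center with $Q^\lambda$ and not with $Q$, since no rate of convergence $\sigma^\lambda\to\sigma$ is assumed.

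\begin{theorem}\label{thm:CLT}
Let Assumption~\ref{ass} hold and let $\beta<1$. Then $(\Psi_n,Z_n)$ converges in distribution to $(\Psi,Z)$, with respect to the supremum norm on $[0,\beta]$. Here $\Psi$ is uniform on $[0,1]$ and independent of $B$, and
\[Z(\alpha)=\frac{B\big(\tau_\Psi(\alpha)\big)}{r(\alpha,\Psi)}\quad\text{for }0<\alpha<1,\qquad Z(0)=0.\]
\end{theorem}

The proof is given in Section~\ref{sec:proof-CLT}. We reach the endpoint $\alpha=1$ at this precision only for rectangles.

\subsection{The third main result. Arbitrary limit shapes}
Suppose that the rescaled profiles $u\mapsto\omega_\lambda(\sqrt n\,u)/\sqrt n$ converge uniformly to a limit shape. By a theorem of Biane \cite{Bia98}, in the form \cite[Proposition~10.1]{MS22}, for each $\alpha$ the profile of $\sh T|_{\le\alpha n}$, rescaled in the same way, converges uniformly in probability to a deterministic \emph{level curve} $\Lambda_\alpha$. Let $P_{\alpha,\psi}$ be the point on the graph of $\Lambda_\alpha$ with the $u$-coordinate $Q_\alpha(\psi)$. Proposition~\ref{prop:rigidity} and the continuity of cotransition measures show that $\sigma_\alpha$ is the cotransition measure of $\Lambda_\alpha$. So $P_{\alpha,\psi}$ is the same point as in \cite[Section~10]{MS22}.

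\begin{theorem}\label{thm:LLN}
For every sequence of $C$-balanced diagrams with $n\to\infty$ which has a limit shape,
\[\sup_{\alpha\in[0,1]}\left|n^{-1/2}\,\pat_{\lceil\alpha n\rceil}-P_{\alpha,\Psi_n}\right|\]
converges to zero in probability, and $\Psi_n$ is asymptotically uniform on $[0,1]$.
\end{theorem}

This is \cite[Theorem~10.5]{MS22} with its continuity hypothesis $(\star)$ deleted. It answers \cite[Problem~10.8]{MS22}, which asks for a substitute for that hypothesis.

\subsection{The fourth main result. Iterated sliding paths}

\begin{theorem}\label{thm:indep}
For each $C$ and $\gamma<1$ there is a constant $K$ with the following property. Let $T$ be uniformly random of a $C$-balanced shape with $n$ boxes. On an extension of the probability space there are independent random variables $U_i$, uniform on $[0,1]$, such that
\[\E\Big(\Psi_n\big((\partial^*)^iT\big)-U_i\Big)^2\le\frac K{\sqrt n}\qquad\text{for all }0\le i\le\gamma n.\]
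\end{theorem}

For squares and a fixed number of iterations this proves \cite[Conjecture~2.5]{MS22}. Indeed, the longitude used there differs from $\Psi_n$ by $o(1)$ in probability, as one sees at the time $\frac12$. The theorem fails for $\gamma=1$, because $(\partial^*)^n$ is the identity on rectangular tableaux \cite{Sta09}.

\subsection{Infinite tableaux}
Let $T$ be a Plancherel-distributed infinite tableau. Romik and Śniady \cite{RS15} proved that $u_k/(2\sqrt k)$ converges to a random variable $S$ with the standard semicircle law; see \cite{RS26} for recent developments.

\begin{corollary}\label{cor:plancherel}
Jointly with $S$, and uniformly on compact subsets of $[0,\infty)$, the function $t\mapsto n^{-1/4}\big(u_{\lceil tn\rceil}-2\sqrt{tn}\,S\big)$ converges in distribution to $t\mapsto\sqrt{2\pi/3}\,(1-S^2)^{1/4}B(\sqrt t)$, with $B$ independent of $S$.
\end{corollary}

The last three results are proved in Section~\ref{sec:consequences}.

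\subsection{Earlier work and borrowed ideas}
The level curves and their cotransition measures go back to Biane \cite{Bia98} and to Pittel and Romik \cite{PR07}. Local limits of random tableaux were found in \cite{BBFM23}, and Gaussian fluctuations of their height function in \cite{Rap25}. These results describe the tableau and not its sliding path.

The closest result on fluctuations is due to Marciniak and Śniady \cite{MarS23}. They obtain Gaussian fluctuations for the box created by a single Schensted insertion, and they state conjectures for the Plancherel measure. Corollary~\ref{cor:plancherel} belongs to that circle of questions; our direction $S$ is random, and we do not treat a prescribed one. The double sum in \eqref{eq:V} is a cotransition analogue of their formula for the variance. We know of no earlier functional central limit theorem for sliding paths.

The idea of measuring the position by a quantile, and of exploiting the fact that jeu de taquin preserves increasing chains of boxes, comes from \cite{RS15,MS22}. Those papers use long chains and estimates of characters. We use chains of two and three boxes, which give exact martingales.

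Formula \eqref{eq:bridge} is what one gets by combining Biane's description of the level curves with an identity of Belinschi and Nica \cite{BN08}. Lemma~\ref{lem:momentum} is a form of Matytsin's Euler equation \cite{Mat94}. Section~\ref{sec:rigidity} adapts to Young diagrams the method of characteristics from random matrix theory \cite{HL19,vSW19}.

\section{Preliminaries}\label{sec:prelim}

The letter $K$ denotes constants which may change from line to line.

\subsection{The cotransition chain}
If $T$ is uniformly random of shape $\lambda$, then the diagrams $\lambda^k=\sh T|_{\le k}$, for $k=n,n-1,\dots$, form a Markov chain, the \emph{cotransition chain}. The corner removed from $\lambda^k$ has its $u$-coordinate distributed according to $\nu_{\lambda^k}$. We identify removable corners with their $u$-coordinates; any two of them differ by at least $2$. For a diagram $\mu$ put
\[w_\mu:=|\mu|\,\nu_\mu,\qquad g_\mu(z):=\sum_y\frac{w_\mu(y)}{z-y},\qquad H_\mu(z):=z-g_\mu(z).\]

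\begin{fact}[{Kerov \cite[Section~3]{Ker00}}]
We have $H_\mu(z)=\prod_x(z-x)\big/\prod_y(z-y)$, where $x$ and $y$ run over the $u$-coordinates of the addable and the removable boxes of $\mu$. Consequently, the removal of a corner $y$ gives
\begin{equation}\label{eq:kerov}
H_{\mu-y}(z)=H_\mu(z)\left(1+\frac1{(z-y)^2-1}\right).
\end{equation}
\end{fact}

\begin{lemma}\label{lem:second-moment}
If $\lambda$ is $C$-balanced, then $\E\int y^2\dd\nu_{\lambda^k}(y)\le(1+C^2)k$.
\end{lemma}
\begin{proof}
The Jucys--Murphy element $J_k=\sum_{i<k}(i,k)$ acts on Young's basis by the $u$-coordinate of the entry $k$ \cite{Juc74}. So the left-hand side is the normalized character of $J_k^2$. It equals $(k-1)+(k-1)(k-2)\chi$, where $\chi$ is the normalized character of a $3$-cycle. The case $k=n$ gives $(n-1)(n-2)\chi\le C^2n$, whence $(k-1)(k-2)\chi\le C^2k^2/n$.
\end{proof}

\subsection{The Schützenberger involution}
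An entry $i$ of a standard tableau is an \emph{ascent} if $i+1$ has a larger $u$-coordinate than $i$. Equivalently, $i$ is not a descent.

\begin{fact}[{\cite[Lemma~7.23.1 and Section~A1.2]{Sta99}}]\label{fact:evac}
For a standard tableau $R$ with $m$ boxes let $\varepsilon^*(R)$ have the entry $m-i$ at the end of the sliding path of $j^i(R)$, for $0\le i<m$. Then $\varepsilon^*$ is an involution on the standard tableaux of a given shape, and $i$ is an ascent of $R$ if and only if $m-i$ is an ascent of $\varepsilon^*(R)$.
\end{fact}

In particular, for a uniformly random $T$,
\begin{equation}\label{eq:one-time}
\text{the conditional law of $u_k$ given $\sh T|_{\le k}=\mu$ is $\nu_\mu$.}
\end{equation}

\subsection{Free convolution with the semicircle law}
Let $G(z)=\int\frac{\dd\sigma(y)}{z-y}$, and let $G_\alpha$ be the Cauchy transform of $\sigma_\alpha$. Biane's theorem, applied to the law of $\alpha X$, reads as follows.

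\begin{fact}[{\cite{Bia97}}]\label{fact:biane}
Let $0<\alpha<1$. The map $\Phi_\alpha(z)=\alpha z+(1-\alpha)G(z)$ is a conformal bijection from
\[\Omega_\alpha=\left\{z\in\C^+:\int\frac{\dd\sigma(y)}{|z-y|^2}<\frac\alpha{1-\alpha}\right\}=\{z\in\C^+:\Im\Phi_\alpha(z)>0\}\]
onto the upper half-plane $\C^+$, and it extends to a homeomorphism of the closures. On $\Omega_\alpha$ we have $G_\alpha\circ\Phi_\alpha=G/\alpha$. The function $G_\alpha$ extends continuously to $\R$, and $\rho_\alpha=-\frac1\pi\Im G_\alpha$ there.
\end{fact}

\subsection{Martingales}

\begin{fact}[{\cite{Fre75}}]\label{fact:freedman}
Let real martingale differences $\xi_i$ be bounded by $c$, and let the sum of their conditional variances be at most $c^2$. Then $\Pp(|\sum\xi_i|\ge tc)\le2\exp\big(-\frac{t^2}{2(1+t)}\big)$ for $t>0$.
\end{fact}

\begin{fact}[{\cite{DR78}}]\label{fact:FCLT}
For each $n$ let $(X_i)$ be a square integrable martingale with $X_0=0$ and predictable quadratic variation $(A_i)$. Let $i_n(t)$, $0\le t\le t_0$, be a nondecreasing integer-valued function with $i_n(0)=0$. Suppose that $A_{i_n(t)}\to a(t)$ in probability for each $t$, with $a$ deterministic and continuous, and that
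\[\sum_i\E\big[(X_i-X_{i-1})^2;\ |X_i-X_{i-1}|>\epsilon\big]\to0\qquad\text{for each }\epsilon>0.\]
Then $X_{i_n(\cdot)}$ converges in distribution to $B(a(\cdot))$ in the supremum norm.
\end{fact}

\section{The geometry of the meridians}\label{sec:meridians}

In this section $\sigma$ is an arbitrary probability measure on $[-C,C]$.

\subsection{Regularity}

\begin{lemma}\label{lem:continuity}\
\begin{enumerate}[label=(\alph*)]
\item $|Q_\alpha(\psi)-Q_{\alpha'}(\psi)|\le(C+2)|\alpha-\alpha'|^{1/2}$. In particular $\sigma_\alpha$ is supported on $\{|x|\le(C+2)\sqrt\alpha\}$.
\item $|G_\alpha|\le(\alpha(1-\alpha))^{-1/2}$, and the same bound holds for $\rho_\alpha$.
\item Near any point $(\alpha,x)$ with $\rho_\alpha(x)>0$, the function $G_\alpha(z)$ extends to a jointly analytic function of $(\alpha,z)$.
\item The function $x\mapsto\sqrt\alpha\,\rho_\alpha(\sqrt\alpha\,x)$ depends continuously, in the supremum norm, on $\sigma$ and $\alpha\in[0,1)$ jointly. For $\alpha=0$ it is understood as the density of $W$.
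\end{enumerate}
\end{lemma}
\begin{proof}
By Weyl's inequality, the quantiles of two self-adjoint elements of a tracial $W^*$-probability space differ by at most the norm of their difference. Applied to \eqref{eq:bridge}, this gives (a). The Cauchy--Schwarz inequality gives $|G|^2\le\alpha/(1-\alpha)$ on $\Omega_\alpha$, which is (b).

Let $x=\Phi_\alpha(z)$ be real, with $z\in\partial\Omega_\alpha$. Then $G_\alpha(x)=\frac{x-\alpha z}{\alpha(1-\alpha)}$, so
\begin{equation}\label{eq:density}
\rho_\alpha(x)=\frac{\Im z}{\pi(1-\alpha)}.
\end{equation}
If $\Im z>0$, then $\int|z-y|^{-2}\dd\sigma(y)=\alpha/(1-\alpha)$, and by the Cauchy--Schwarz inequality
\[\Re\Phi_\alpha'(z)=(1-\alpha)\int\frac{2(\Im z)^2}{|z-y|^4}\dd\sigma(y)\ge\frac{2\alpha^2(\Im z)^2}{1-\alpha}>0.\]
The implicit function theorem now gives (c).

The last inequality and \eqref{eq:density} also give $|(\rho_\alpha^3)'|\le(\alpha(1-\alpha))^{-2}$ wherever $\rho_\alpha>0$. So the cube of the function in (d) is Lipschitz with the constant $(1-\alpha)^{-2}$. That function is the density of $\sqrt\alpha X+\sqrt{1-\alpha}\,W$, whose law is weakly continuous in $(\sigma,\alpha)$. The Arzel\`a--Ascoli theorem yields (d).
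\end{proof}

\begin{lemma}\label{lem:regular}
Almost every $\psi\in[0,1]$ is regular.
\end{lemma}
\begin{proof}
For $z\in\Omega_\alpha$ we have
\[\int\log(\Phi_\alpha(z)-y)\dd\sigma_\alpha(y)=\log\alpha+\int\log(z-y)\dd\sigma(y)+\frac{1-\alpha}{2\alpha}G(z)^2,\]
since both sides have the same derivative and the same behavior at infinity. Suppose that $\psi=F_\alpha(x)$ and $\rho_\alpha(x)=0$. By \eqref{eq:density}, $x=\Phi_\alpha(z_0)$ with $z_0$ real. By Fatou's lemma $z_0$ belongs to one of the sets
\[D_l=\Big\{z\in[-l,l]:\int(z-y)^{-2}\dd\sigma(y)\le l\Big\},\qquad l=1,2,\dots.\]
In particular $z_0$ is not an atom of $\sigma$. As $z\to z_0$ in $\Omega_\alpha$, the value $G(z)$ tends to the real number $(x-\alpha z_0)/(1-\alpha)$. The imaginary part of the above identity therefore gives $\psi=F_1(z_0)$, where $F_1$ is the distribution function of $\sigma$.

On $D_l$ we have $|F_1(z)-F_1(z')|\le l|z-z'|^2$. Cutting $[-l,l]$ into $p$ equal pieces shows that $F_1(D_l)$ has measure $O(1/p)$ for every $p$. So it is a null set.
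\end{proof}

\subsection{The clock}
The clock will enter the proof through the quantity
\[\V(\alpha,x):=\frac1\alpha\int_{-\infty}^xy\,\rho_\alpha(y)\dd y+\iint_{y<x<y'}\frac{\rho_\alpha(y)\rho_\alpha(y')}{y'-y}\dd y\dd y'.\]

\begin{lemma}\label{lem:momentum}
We have $\V(\alpha,x)=\kappa(\alpha,F_\alpha(x))$ for a function $\kappa$ on $(0,1)\times[0,1]$. Both $\kappa$ and $r$ are continuous, and
\[\kappa(\alpha,\psi)-\kappa(\tfrac12,\psi)=\tau_\psi(\alpha).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:continuity}, $\V(\alpha,x)$ and $\rho_\alpha(x)$ are jointly continuous. They are constant on the fibers of the map $(\alpha,x)\mapsto(\alpha,F_\alpha(x))$. On a compact set $[\delta,1-\delta]\times[-C-2,C+2]$ this map is a quotient map onto $[\delta,1-\delta]\times[0,1]$. Hence $\kappa$ is well defined, and $\kappa$ and $r$ are continuous. By Lemma~\ref{lem:regular} it remains to prove the formula for regular $\psi$.

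Put $f(\alpha,z)=z/\alpha-G_\alpha(z)$. By Fact~\ref{fact:biane}, $f(\alpha,\Phi_\alpha(z))=z-G(z)=\partial_\alpha\Phi_\alpha(z)$. Differentiating in $\alpha$ we get Burgers' equation $\partial_\alpha f+f\partial_zf=0$.

By antisymmetry, for $\eta>0$,
\[\int_{-\infty}^x\rho_\alpha(y)\Re G_\alpha(y+i\eta)\dd y=-\iint_{y<x<y'}\frac{(y'-y)\rho_\alpha(y)\rho_\alpha(y')}{(y'-y)^2+\eta^2}\dd y\dd y'.\]
Letting $\eta\to0$ we obtain $\V(\alpha,x)=\int_{-\infty}^x\rho_\alpha\Re f$. Since $\Im f=\pi\rho_\alpha$ on $\R$,
\[F_\alpha(x)=\frac1\pi\Im\int_{-C-3}^xf\dd z,\qquad\V(\alpha,x)=\frac1{2\pi}\Im\int_{-C-3}^xf^2\dd z.\]
Take $x=Q_\alpha(\psi)$ and write $f(\alpha,x)=a+ib$, so that $b=\pi r(\alpha,\psi)>0$. We move the contours into $\C^+$, keeping their endpoints. By Lemma~\ref{lem:continuity}(c) we may then differentiate in $\alpha$, and Burgers' equation gives
\[\partial_\alpha F_\alpha(x)=-\frac{\Im f^2}{2\pi}=-\frac{ab}\pi,\qquad\partial_\alpha\V=-\frac{\Im f^3}{3\pi}=\frac{b^3-3a^2b}{3\pi}.\]
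The first equality shows that $\partial_\alpha Q_\alpha(\psi)=a$. Since $\partial_x\V=ab/\pi$, we conclude that $\partial_\alpha\kappa=b^3/(3\pi)=\frac{\pi^2}3r^3$.
\end{proof}

\section{The longitude as a martingale}\label{sec:martingale}

In this section $T$ is uniformly random of an arbitrary shape $\lambda$. The tableau $\partial^*T$ is uniformly random too, and we use \emph{its} cotransition chain:
\[\lambda^k:=\sh\,(\partial^*T)|_{\le k},\qquad\F_k:=\text{the $\sigma$-field generated by }\lambda^k,\dots,\lambda^n.\]
Jeu de taquin commutes with restriction, so $\sh T|_{\le k+1}$ is $\lambda^k$ with the box $\pat_{k+1}$ added. For $2\le k\le n-1$, writing $\nu=\nu_{\lambda^k}$ and $c=u_{k+1}$, we define the \emph{discrete longitude}
\[\Theta_k:=\sum_{y<c}\nu(y)\]
and the correction term
\begin{equation}\label{eq:V}
V_k:=\frac1{k-1}\left[\Theta_k^2-\Theta_k+\sum_{y<c}y\,\nu(y)+k\sum_{y<c<y'}\frac{\nu(y)\nu(y')}{y'-y+1}\right].
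\end{equation}
Note that $c$ is not an atom of $\nu$, since it corresponds to an addable box.

\begin{proposition}\label{prop:martingale}
For $2\le k\le n-1$,
\begin{align*}
\Theta_k&=\Pp(1\text{ is an ascent of }T\mid\F_k),\\
\Theta_k^2+V_k&=2\,\Pp(1\text{ and }2\text{ are ascents of }T\mid\F_k).
\end{align*}
In particular $\Theta_k$ and $\Theta_k^2+V_k$ are martingales as $k$ decreases, and $|V_k|\le2$.
\end{proposition}
\begin{proof}
We first check that $\pat_{k+1}$ is $\F_k$-measurable. We have $\pat_n=\lambda^n/\lambda^{n-1}$. For $k<n$ let $\square=\lambda^k/\lambda^{k-1}$, the position of $k+1$ in $j(T)$. If the entry $k+1$ of $T$ lies on the sliding path, then $\pat_k=\square$, and this box is adjacent to $\pat_{k+1}$. Otherwise $\pat_k=\pat_{k+1}$ and $\square$ is not adjacent to it, for a neighbor of $\pat_k$ containing $k+1$ would be the next box of the path. Thus $\pat_{k+1}$ and $\square$ determine $\pat_k$, and the claim follows by induction.

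Condition on $\F_k$. Then $(\partial^*T)|_{\le k}$ is uniform of shape $\mu=\lambda^k$. Slides are reversible, so $R=T|_{\le k+1}$ is uniform among the tableaux of shape $\mu\cup\{\pat_{k+1}\}$ whose sliding path ends at $\pat_{k+1}$. By Fact~\ref{fact:evac}, $\varepsilon^*(R)$ is uniform among the tableaux of this shape with $k+1$ in the box $\pat_{k+1}$. So the $u$-coordinates $y_1,y_2$ of its entries $k,k-1$ are the first two corners removed by the cotransition chain started at $\mu$. By Fact~\ref{fact:evac} again, the two events in the statement are $\{y_1<c\}$ and $\{y_2<y_1<c\}$. This proves the first formula.

For the second one, write $w=w_\mu$ and fix a corner $y$ of $\mu$. Taking residues in \eqref{eq:kerov}, we find that the atoms of $w_{\mu-y}$ to the left of $y$ are
\begin{align*}
w_{\mu-y}(y')&=w(y')\left(1+\frac1{(y-y')^2-1}\right)\quad\text{for the corners $y'<y$ of $\mu$},\\
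w_{\mu-y}(y-1)&=\frac{H_\mu(y-1)}2=\frac12\bigg(y-1+w(y)+\sum_{y'\ne y}\frac{w(y')}{y'-y+1}\bigg).
\end{align*}
The last one may be zero. Using $\frac2{d^2-1}-\frac1{d-1}=-\frac1{d+1}$ we get
\begin{multline*}
2\,w_{\mu-y}\big((-\infty,y)\big)=y-1+w(y)+2\sum_{y'<y}w(y')\\
-\sum_{y'<y}\frac{w(y')}{y-y'+1}+\sum_{y'>y}\frac{w(y')}{y'-y+1}.
\end{multline*}
Multiply by $w(y)$ and sum over $y<c$. In the last two sums the pairs with $y,y'<c$ cancel, which leaves
\[2k(k-1)\,\Pp(y_2<y_1<c)=k^2\Theta_k^2+\sum_{y<c}(y-1)w(y)+\sum_{y<c<y'}\frac{w(y)w(y')}{y'-y+1}.\]
Division by $k(k-1)$ gives the second formula.
\end{proof}

\section{Rigidity of the cotransition measures}\label{sec:rigidity}

The fluctuations of $\Theta_k$ will turn out to have order $k^{-1/4}$. To read off the position $u_k$, we need to know $\nu_{\lambda^k}$ with a better precision.

\begin{proposition}\label{prop:rigidity}
Fix $C$ and $\beta<1$. Let $(\lambda^m)$ be the cotransition chain of a $C$-balanced diagram with $n\ge n_0(C,\beta)$ boxes. With probability at least $1-n^{-10}$,
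\[\sup_{x\in\R}\left|\nu_{\lambda^m}\big((-\infty,x]\big)-F^\lambda_{m/n}(x/\sqrt n)\right|\le m^{-3/10}\]
for all $m$ with $n^{1/5}\le m\le\lceil\beta n\rceil$.
\end{proposition}

The proof is given at the end of this section. We write $g_k=g_{\lambda^k}$ and $L=(\log n)^4$. For $1\le m<n$ and $\alpha=m/n$ we compare $g_m$ with
\[\bar g(z):=\frac m{\sqrt n}\,G^\lambda_\alpha\Big(\frac z{\sqrt n}\Big).\]

\subsection{The Cauchy transform along a characteristic}

\begin{lemma}\label{lem:local}
Let $z=x+i\eta$, $a=\bar g(z)$ and $b=-\Im a$. Assume that
\begin{equation}\label{eq:domain}
\eta\ge10,\qquad|z-a|\le m,\qquad L|z-a|\le\eta(\eta+b).
\end{equation}
If $n$ exceeds an absolute constant, then $|g_m(z)-a|\le L|z-a|/\eta$ with probability at least $1-n^{-30}$.
\end{lemma}
\begin{proof}
In this proof all constants are absolute. Put $\zeta=(z-a)/m$ and $s=\Im\zeta=(\eta+b)/m$, so that $0<s\le|\zeta|\le1$. For $m\le k\le n$ define
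\begin{gather*}
z_k=a+k\zeta,\qquad\eta_k=\Im z_k=ks-b=\eta+(k-m)s,\\
\Delta_k=g_k(z_k)-a,\qquad p_k=k/\eta_k,\qquad\epsilon_k=L|\zeta|p_k.
\end{gather*}
By Fact~\ref{fact:biane} there is $z_*\in\C^+$ with $g_\lambda(z_*)=a$ and $z=\alpha z_*+(1-\alpha)a$. This means that $z_*=z_n$, so $\Delta_n=0$. Since $z_m=z$, our goal is the inequality $|\Delta_m|\le\epsilon_m$.

The sequence $p_k$ is decreasing. By \eqref{eq:domain} and by comparison with an integral,
\begin{equation}\label{eq:elementary}
\epsilon_k\le\epsilon_m\le ms,\qquad b\le ms,\qquad\sum_{l>k}\frac s{\eta_l^2}\le\frac1{\eta_k}.
\end{equation}

\emph{One step of the chain.} Suppose that $k>m$ and $|\Delta_k|\le\epsilon_k$. With $w=w_{\lambda^k}$, put
\begin{gather*}
A=\sum_y\frac{w(y)}{(z_{k-1}-y)(z_k-y)},\qquad A'=\sum_y\frac{w(y)}{(z_{k-1}-y)^2-1},\\
\Sigma=\sum_y\frac{w(y)}{|z_k-y|^2}=\frac{-\Im g_k(z_k)}{\eta_k}\le\frac{b+\epsilon_k}{\eta_k}\le\frac{2ms}{\eta_k}.
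\end{gather*}
Each summand of $A$ and of $A'$ equals $w(y)(z_k-y)^{-2}(1+O(1/\eta_k))$. Hence
\[|A|,|A'|\le(1+K/\eta_k)\Sigma,\qquad|A-A'|\le K\Sigma/\eta_k.\]
We also have $\Sigma\le k/\eta_k^2$ and $\eta_k\le k$.

Let $y_k$ be the corner removed from $\lambda^k$. Since $g_k(z_{k-1})-g_k(z_k)=\zeta A$, formula \eqref{eq:kerov} gives
\[\Delta_{k-1}-\Delta_k=\zeta A-\frac h{(z_{k-1}-y_k)^2-1},\]
where $h=H_{\lambda^k}(z_{k-1})=(k-1)\zeta-\Delta_k-\zeta A$ satisfies $|h|\le Kk|\zeta|$. The conditional mean of this increment is
\[\zeta A-\frac{hA'}k=\zeta(A-A')+(\zeta+\zeta A+\Delta_k)\frac{A'}k.\]
Its modulus is at most
\begin{equation}\label{eq:drift}
\gamma_k|\Delta_k|+K|\zeta|\frac{ms}{\eta_k^2},\qquad\text{where }\gamma_k:=\Big(1+\frac K{\eta_k}\Big)\frac{b+\epsilon_k}{k\eta_k}.
\end{equation}
Let $\xi_k$ be the increment minus its conditional mean. Then $|\xi_k|\le K|\zeta|p_k$, and the conditional variance of $\xi_k$ is at most
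\[K\,\frac{|h|^2\,\Sigma}{k\,\eta_k^2}\le K|\zeta|^2p_k\frac{ms}{\eta_k^2}.\]

\emph{The martingale part.} Set $\xi_k=0$ if $|\Delta_l|>\epsilon_l$ for some $l\ge k$. By \eqref{eq:elementary}, the variables $\xi_l$ with $l>k$ are bounded by $K|\zeta|p_k$, and their conditional variances sum to at most $K|\zeta|^2p_k^2$. Apply Fact~\ref{fact:freedman} to their real and imaginary parts. With probability at least $1-n^{-30}$,
\[\Big|\sum_{l>k}\xi_l\Big|\le(\log n)^2|\zeta|p_k\qquad\text{for all }m\le k\le n.\]
We work on this event. Suppose that $|\Delta_k|>\epsilon_k$ for some $k\ge m$, and take the largest such $k$. Summing \eqref{eq:drift} with the help of \eqref{eq:elementary}, we get
\begin{equation}\label{eq:gronwall}
|\Delta_i|\le2(\log n)^2|\zeta|p_i+\sum_{l>i}\gamma_l|\Delta_l|\qquad\text{for }k\le i\le n.
\end{equation}

\emph{Gronwall's inequality.} We have
\[\gamma_l\le\frac b{l\eta_l}+K\,\frac{s+L|\zeta|}{\eta_l^2}.\]
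The second terms sum over $l>m$ to at most $K(s+L|\zeta|)/(s\eta)$, which is bounded by \eqref{eq:domain}. The first terms satisfy
\[1+\frac b{l\eta_l}\le1+\frac b{l\eta_{l-1}}=\frac{p_{l-1}}{p_l},\qquad\frac b{l\eta_l}\le\frac s{\eta_l}\le\frac1{l-m}.\]
Therefore $\prod_{k<i<l}(1+\gamma_i)\le Kp_k/p_l$ and $\sum_{l>m}\gamma_l\le K\log n$. Iterating \eqref{eq:gronwall} we obtain
\[|\Delta_k|\le2(\log n)^2|\zeta|\Big(p_k+\sum_{l>k}\gamma_lp_l\prod_{k<i<l}(1+\gamma_i)\Big)\le K(\log n)^3|\zeta|p_k.\]
For large $n$ this is less than $\epsilon_k$, a contradiction.
\end{proof}

\subsection{From the Cauchy transform to the distribution function}

\begin{lemma}\label{lem:smoothing}
Let $w$ be a measure on $\R$ of total mass $m$ with Cauchy transform $g$. Suppose that $x$ is not an atom of $w$, and let $0<\eta_*<Y$. Put
\begin{align*}
I(g)&=\eta_*\Re g(x+i\eta_*)+\int_{\eta_*}^Y\Re g(x+i\eta)\dd\eta+Y\Re g(x+iY),\\
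E(g)&=\eta_*|\Im g(x+i\eta_*)|+m-Y|\Im g(x+iY)|.
\end{align*}
Then $\big|w((-\infty,x])-\frac m2-\frac1\pi I(g)\big|\le E(g)$.
\end{lemma}
\begin{proof}
By linearity and symmetry we may take $w$ to be the unit mass at $x-d$, with $d>0$. Let $\varphi_1=\arctan(\eta_*/d)$ and $\varphi_2=\arctan(d/Y)$. Then
\[\frac\pi2-I(g)=\sum_{i=1,2}(\varphi_i-\sin\varphi_i\cos\varphi_i),\qquad E(g)=\sum_{i=1,2}\sin^2\varphi_i.\]
For $0\le\varphi\le\frac\pi2$ the difference $\varphi-\sin\varphi\cos\varphi=\int_0^\varphi2\sin^2t\dd t$ lies between $0$ and $\pi\sin^2\varphi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigidity}}
Fix $m$ and a half-integer $x$ with $|x|\le(C+3)\sqrt m$. By Lemma~\ref{lem:continuity}(b), $|x|+\sup|\bar g|\le h:=K\sqrt m$. Write $b(\eta)=|\Im\bar g(x+i\eta)|$; the function $\eta\,b(\eta)$ is increasing. Let $Y=m^{2/3}$, and let $\eta_*$ be the smallest $\eta\ge2L$ such that $\eta(\eta+b(\eta))\ge2Lh$. Then
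\[\eta_*\le2L+\sqrt{2Lh}<Y,\qquad\eta_*b(\eta_*)\le2Lh.\]

For $\eta\in[\eta_*,Y]$ and $z=x+i\eta$ we have $|z-\bar g(z)|\le h+\eta\le m$ and $\eta(\eta+b(\eta))\ge2L\max(h,\eta)$. Thus \eqref{eq:domain} holds, and for each such $\eta$ the inequality
\[|g_m(z)-\bar g(z)|\le L(h+\eta)/\eta\]
fails with probability at most $n^{-30}$. By Fubini's theorem and Markov's inequality, outside an event of probability $n^{-20}$ it holds at $\eta_*$, at $Y$, and at all intermediate $\eta$ except for a set of measure $n^{-2}$. On that set we use the trivial bound $|g_m-\bar g|\le n$. It follows that
\[|I(g_m)-I(\bar g)|+|E(g_m)-E(\bar g)|\le KL(h\log n+Y).\]
The bound on the support in Lemma~\ref{lem:continuity}(a) gives $E(\bar g)\le2Lh+Km^2/Y^2$. All these terms are $O(Lm^{2/3})$.

By Lemma~\ref{lem:smoothing}, the two distribution functions differ at $x$ by $O(Lm^{-1/3})$. Take the union bound over $m$ and $x$. Monotonicity extends the estimate to all real $x$, since $F^\lambda_{m/n}(\cdot/\sqrt n)$ has derivative $O(m^{-1/2})$ and takes the values $0$ and $1$ at the extreme half-integers. Finally, $Lm^{-1/3}=o(m^{-3/10})$ for $m\ge n^{1/5}$.\qed

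\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:proof-CLT}

\subsection{Plan of the proof}
We may assume that $\beta>\frac12$. Let $0<\delta<\frac12$. We make the following steps:
\begin{enumerate}[label=(S\arabic*)]
\item find the asymptotics of $V_k$;
\item deduce a central limit theorem for $\Theta_k$;
\item translate it into the convergence of $Z_n$ on $[\delta,\beta]$;
\item show that $Z_n$ is small on $[0,\delta]$.
\end{enumerate}

Put $k_0=\lceil\beta n\rceil$. Let $\G$ be the event of Proposition~\ref{prop:rigidity} for the chain from Section~\ref{sec:martingale}. On $\G$ we have
\begin{equation}\label{eq:dictionary}
\Theta_k=F^\lambda_\alpha(u_k/\sqrt n)+O(k^{-3/10})\quad\text{if }n^{1/5}\le k\le k_0,\ |\alpha n-k|\le1.
\end{equation}
Indeed, $|u_{k+1}-u_k|\le1$, and by Lemma~\ref{lem:continuity}(a),(b) it costs $O(k^{-1/2})$ to replace $u_{k+1}$ by $u_k$ and $k/n$ by $\alpha$. In particular, on $\G$,
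\begin{equation}\label{eq:jumps}
\Psi_n=\Theta_{\lceil n/2\rceil}+O(n^{-3/10}),\qquad\max_{\delta n\le k\le k_0}|\Theta_k-\Theta_{k-1}|=O(n^{-3/10}).
\end{equation}
By \eqref{eq:one-time} and Proposition~\ref{prop:rigidity}, the distribution function of $u_{\lceil n/2\rceil}/\sqrt n$ is uniformly within $o(1)$ of the continuous function $F^\lambda_{1/2}$. Hence $\Psi_n$ is asymptotically uniform.

\subsection{Step (S1): the correction term}

\begin{lemma}\label{lem:V}\
\begin{enumerate}[label=(\alph*)]
\item Uniformly on $\G$ and over $\delta n\le k\le k_0$ we have $\sqrt n\,V_k=\kappa(k/n,\Theta_k)+o(1)$.
\item There is a constant $K$, depending only on $C$ and $\beta$, such that
\[\E\max_{l\le k\le k_0}(\Theta_k-\Theta_{k_0})^2\le K/\sqrt l\qquad\text{for }2\le l\le k_0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat\nu$ be $\nu_{\lambda^k}$ scaled down by $\sqrt n$, and let $\hat c=u_{k+1}/\sqrt n$. By \eqref{eq:V},
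\[\sqrt n\,V_k=\frac n{k-1}\int_{y<\hat c}y\dd\hat\nu(y)+\frac k{k-1}\iint_{y<\hat c<y'}\frac{\dd\hat\nu(y)\dd\hat\nu(y')}{y'-y+n^{-1/2}}+O(n^{-1/2}).\]
On $\G$ every interval of length $\ell\ge n^{-3/10}$ has $\hat\nu$-measure at most $K\ell$. So the pairs with $y'-y\le n^{-3/10}$ contribute $O(n^{1/2-3/5})$ to the double integral. For $\ell\ge n^{-3/10}$ the pairs with $\ell<y'-y\le2\ell$ contribute $O(\ell)$. Summing over dyadic scales, we find that the pairs with $y'-y\le\ell$ contribute $O(\ell+n^{-1/10})$. Taking $\ell=2C$ shows that $\sqrt n\,|V_k|\le K$ on $\G$.

If (a) failed, it would fail along a sequence of outcomes in $\G$ with $k/n\to\alpha$ and $\hat c\to x$. Along this sequence $\hat\nu\to\sigma_\alpha$ weakly and $\Theta_k\to F_\alpha(x)$. The bound near the diagonal lets us pass to the limit in the double integral. So $\sqrt n\,V_k\to\V(\alpha,x)=\kappa(\alpha,F_\alpha(x))$, a contradiction.

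By Doob's inequality and Proposition~\ref{prop:martingale}, the left-hand side of (b) is at most $4(\E V_{k_0}-\E V_l)$. The bound on $\G$ and $|V_{k_0}|\le2$ give $\E V_{k_0}\le K/\sqrt n$. The double sum in \eqref{eq:V} is nonnegative, so Lemma~\ref{lem:second-moment} gives $-\E V_l\le K/\sqrt l$.
\end{proof}

\subsection{Step (S2): fluctuations of the longitude}
For $0\le i\le k_0-\lceil\delta n\rceil$ put
\[X_i=n^{1/4}(\Theta_{k_0-i}-\Theta_{k_0}),\quad\kappa_i=\kappa\Big(\frac{k_0-i}n,\Theta_{k_0}\Big),\quad e_i=\sqrt n\,V_{k_0-i}-\kappa_i,\]
and $e_*=\max_i|e_i|$. By both parts of Lemma~\ref{lem:V} and the continuity of $\kappa$, we have $e_*\to0$ in probability. Moreover $e_*$ is bounded on $\G$ and is $O(\sqrt n)$ everywhere. Hence $\E e_*^2\to0$.

Call an atom of the finite $\sigma$-field $\F_{k_0}$ \emph{typical} if on this atom
\[\Pp(\G^c\mid\F_{k_0})\le n^{-5}\qquad\text{and}\qquad\E(e_*^2\mid\F_{k_0})\le(\E e_*^2)^{1/2}.\]
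By Markov's inequality the typical atoms have total probability $1-o(1)$. Take any sequence of typical atoms along which $\Theta_{k_0}$ converges to some $\psi$, and condition on these atoms. The sequence $(\kappa_i)$ is now deterministic and bounded, and it is nonincreasing by Lemma~\ref{lem:momentum}.

Let $(A_i)$ be the predictable quadratic variation of the martingale $(X_i)$, and put $D_i=A_i+\kappa_i-\kappa_0$. By Proposition~\ref{prop:martingale}, $X_i^2+\sqrt n\,V_{k_0-i}$ is a martingale, and therefore so is $D_i+e_i$. For each $J$ we have the telescoping identity
\[D_J^2=\sum_{i=1}^J(D_i-D_{i-1})\big[(D_J-D_i)+(D_J-D_{i-1})\big].\]
The increments $D_i-D_{i-1}$ are predictable. Under the expectation we may therefore replace the square bracket by $e_i+e_{i-1}-2e_J$. Since $\sum_{i\le J}|D_i-D_{i-1}|\le A_J+K\le|D_J|+2K$, we get
\[\|D_J\|_2^2\le4\|e_*\|_2\big(\|D_J\|_2+2K\big).\]
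Thus $\|D_J\|_2\to0$ uniformly in $J$. By Lemma~\ref{lem:momentum} this means that
\[A_{k_0-\lceil\alpha n\rceil}\to\tau_\psi(\beta)-\tau_\psi(\alpha)\qquad\text{in probability, for }\delta\le\alpha\le\beta.\]

By \eqref{eq:jumps} the increments of $X$ are $O(n^{-1/20})$ on $\G$, and they never exceed $n^{1/4}$. So Fact~\ref{fact:FCLT} applies, and $X_{k_0-\lceil\alpha n\rceil}$ converges in distribution to $B(\tau_\psi(\beta)-\tau_\psi(\alpha))$.

The limit law is continuous in $\psi\in[0,1]$. By compactness, the conditional law of the process is close to the limit law for $\psi=\Theta_{k_0}$, uniformly over the typical atoms. We may therefore remove the conditioning. Recall that $\Theta_{k_0}-\Psi_n\to0$ in probability, by \eqref{eq:jumps} and Lemma~\ref{lem:V}(b). Subtracting the value at $\alpha=\frac12$ and using \eqref{eq:dictionary}, we obtain, jointly with $\Psi_n\to\Psi$,
\begin{equation}\label{eq:CLT-longitude}
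n^{1/4}\Big(F^\lambda_\alpha\big(u_{\lceil\alpha n\rceil}/\sqrt n\big)-\Psi_n\Big)\to B\big(\tau_\Psi(\alpha)\big)
\end{equation}
in distribution, uniformly over $\alpha\in[\delta,\beta]$.

\subsection{Step (S3): fluctuations of the position}
By Skorokhod's theorem we may assume that $\Psi_n\to\Psi$ and \eqref{eq:CLT-longitude} hold almost surely. Almost surely $\Psi$ is regular, and then $r(\cdot,\Psi)$ is bounded away from zero on $[\delta,\beta]$. By Lemma~\ref{lem:continuity}(d), $\rho^\lambda_\alpha(x)\to\rho_\alpha(x)$ uniformly over $\alpha\in[\delta,\beta]$ and $x\in\R$. It follows that both $u_{\lceil\alpha n\rceil}/\sqrt n$ and $Q^\lambda_\alpha(\Psi_n)$ tend to $Q_\alpha(\Psi)$ uniformly. By the mean value theorem, the left-hand side of \eqref{eq:CLT-longitude} equals $(r(\alpha,\Psi)+o(1))\,Z_n(\alpha)$. This proves the theorem on $[\delta,\beta]$.

\subsection{Step (S4): the polar region}
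It remains to show that for each $\epsilon>0$
\begin{equation}\label{eq:polar}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \Pp\Big(\sup_{0\le\alpha\le\delta}|Z_n(\alpha)|>\epsilon\Big)=0.
\end{equation}
Together with (S3), this implies that $Z$ is continuous at $0$ and that the convergence holds on $[0,\beta]$.

Write $k=\lceil\alpha n\rceil$. If $k\le n^{1/5}$, then $|u_k|\le k$ and Lemma~\ref{lem:continuity}(a) give $Z_n(\alpha)=O(n^{-1/20})$.

Fix $\epsilon'>0$. By Lemma~\ref{lem:continuity}(d) there is $K=K(\epsilon',C)$ such that, for all small $\alpha$ and all $\lambda$, the density $\rho^\lambda_\alpha$ is at least $1/(K\sqrt\alpha)$ on the interval where $\epsilon'\le F^\lambda_\alpha\le1-\epsilon'$. By \eqref{eq:dictionary} and Lemma~\ref{lem:V}(b), with probability at least $1-4\epsilon'-o(1)$ the event $\G$ holds and this interval contains both $Q^\lambda_\alpha(\Psi_n)$ and $u_k/\sqrt n$, for all $\alpha\le\delta$ with $k>n^{1/5}$. Then
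\[|Z_n(\alpha)|\le Kn^{-1/4}\sqrt k\,\big|\Theta_k-\Theta_{\lceil n/2\rceil}\big|+Kn^{-1/4}k^{1/5}.\]
The last term is $O(n^{-1/20})$. Lemma~\ref{lem:V}(b), applied on each dyadic block $l\le k<2l$, gives
\[\E\max_{2\le k\le\lceil\delta n\rceil}n^{-1/2}\,k\,\big(\Theta_k-\Theta_{\lceil n/2\rceil}\big)^2\le Kn^{-1/2}\sum_{l=2^i\le\lceil\delta n\rceil}\sqrt l\le K\sqrt\delta.\]
Markov's inequality proves \eqref{eq:polar}, since $\epsilon'$ is arbitrary.\qed

\section{Proofs of Theorems~\ref{thm:LLN} and~\ref{thm:indep} and of Corollary~\ref{cor:plancherel}}\label{sec:consequences}

\subsection{Proof of Theorem~\ref{thm:LLN}}
For diagrams $\mu\subseteq\mu'$ the difference of the profiles is nonnegative and $2$-Lipschitz, and its integral is $2(|\mu'|-|\mu|)$. Hence
\begin{equation}\label{eq:profiles}
0\le\omega_{\mu'}-\omega_\mu\le2\sqrt{|\mu'|-|\mu|}.
\end{equation}
So the convergence to the level curves is uniform in $\alpha$. The box $\pat_k$ is a corner of $\mu_k=\sh T|_{\le k}$, so $v_k+2=\omega_{\mu_k}(u_k)$. It is therefore enough to prove that $u_{\lceil\alpha n\rceil}/\sqrt n-Q_\alpha(\Psi_n)\to0$ uniformly, in probability.

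If $\psi_n$ tends to a regular $\psi$, then $Q^\lambda_\alpha(\psi_n)$ and $Q_\alpha(\psi_n)$ tend to $Q_\alpha(\psi)$ for each $\alpha\in(0,1)$. By Lemma~\ref{lem:continuity}(a) this convergence is uniform on $[0,1]$. Thus Theorem~\ref{thm:CLT} gives the claim on $[0,\beta]$ for each $\beta<1$.

The path moves only right and up, so $|u_k-u_{k_0}|\le v_n-v_{k_0}$ for $k\ge k_0=\lceil\beta n\rceil$. By \eqref{eq:profiles},
\[v_n-v_{k_0}\le\omega_\lambda(u_n)-\omega_\lambda(u_{k_0})+2\sqrt{n-k_0}.\]
The expectation of the right-hand side depends only on the separate laws of $u_n$ and $u_{k_0}$. After rescaling, these tend to $\sigma$ and $\sigma_\beta$. By Lemma~\ref{lem:continuity}(a) the two limits can be coupled within the distance $(C+2)\sqrt{1-\beta}$. Since $\omega_\lambda$ is $1$-Lipschitz,
\[\limsup_{n\to\infty}\ n^{-1/2}\,\E\max_{k\ge k_0}|u_k-u_{k_0}|\le(C+4)\sqrt{1-\beta}.\]
A meridian varies on $[\beta,1]$ by at most $(C+2)\sqrt{1-\beta}$. Letting $\beta\to1$ completes the proof.\qed

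\subsection{Proof of Theorem~\ref{thm:indep}}
We may assume that $n$ is large. Let $\delta=(1-\gamma)/3$ and $i_0=\lceil\delta n\rceil$. The tableau $R=\varepsilon^*\big((\partial^*)^{-i_0}T\big)$ is uniformly random. Let $y_k$ be the $u$-coordinate of its entry $k$, and let $\nu_k$ be the cotransition measure of $\sh R|_{\le k}$. Take auxiliary independent variables $\xi_k$, uniform on $[0,1]$, and put
\[U_i:=\nu_k\big((-\infty,y_k)\big)+\xi_k\,\nu_k(\{y_k\}),\qquad\text{where }k=n-i_0-i.\]
Given all $y_l$ and $\xi_l$ with $l>k$, the law of $y_k$ is $\nu_k$. Hence the $U_i$ are independent and uniform.

For $0\le i\le\gamma n$ we have $\delta n\le k\le(1-\delta)n$. By Proposition~\ref{prop:rigidity}, the $L^2$-distance between $U_i$ and $F^\lambda_{k/n}(y_k/\sqrt n)$ is $O(n^{-3/10})$. By the definition of $\varepsilon^*$, the number $y_k$ is the $u$-coordinate of $\pat_k\big((\partial^*)^iT\big)$. Apply \eqref{eq:dictionary} and Lemma~\ref{lem:V}(b), with $\beta=1-\delta$, to the uniformly random tableau $(\partial^*)^iT$; their constants depend only on $C$ and $\beta$. They show that the $L^2$-distance between $F^\lambda_{k/n}(y_k/\sqrt n)$ and $\Psi_n\big((\partial^*)^iT\big)$ is $O(n^{-1/4})$.\qed

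\subsection{Proof of Corollary~\ref{cor:plancherel}}
Given its shape $\mu_n$, the tableau $T|_{\le n}$ is uniformly random. The first moment bound for the longest monotone subsequence of a random permutation shows that $\mu_n$ is $3$-balanced with probability $1-O(e^{-c\sqrt n})$, for some $c>0$.

Apply Proposition~\ref{prop:rigidity} to the diagram $\mu_{n^2}$, with $m=n$. With probability $1-O(n^{-10})$, the measure $\sigma^{\mu_n}$ is within $n^{-3/10}$, in the Kolmogorov distance, of the law of $n^{-1/2}X+\sqrt{1-1/n}\,W$, where $\|X\|\le3$. So it is within $O(n^{-3/10})$ of the law of $W$. Free convolution with a fixed measure does not increase the Kolmogorov distance \cite[Section~4]{BV93}. Therefore, with the same probability,
\begin{equation}\label{eq:plancherel}
\sup_{0<\alpha<1}\ \sup_x\Big|F^{\mu_n}_\alpha(x)-F_{\SC}\Big(\frac x{2\sqrt\alpha}\Big)\Big|=O(n^{-3/10}).
\end{equation}

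Put $s_k=u_k/(2\sqrt k)$. Using \eqref{eq:plancherel}, \eqref{eq:dictionary} and Lemma~\ref{lem:V}(b) for the diagram $\mu_{4k}$, we get $\|F_{\SC}(s_k)-F_{\SC}(s_{2k})\|_2=O(k^{-1/4})$. Summation along $k,2k,4k,\dots$ gives $\|F_{\SC}(s_k)-F_{\SC}(S)\|_2=O(k^{-1/4})$. Since $|S|<1$ almost surely, the sequence $k^{1/4}(s_k-S)$ is tight.

Fix $t_0$ and an integer $A>t_0$. We apply Theorem~\ref{thm:CLT} conditionally on $\lambda=\mu_{2An}$, to any sequence of $3$-balanced diagrams satisfying \eqref{eq:plancherel}. Here $\sigma$ is the law of $W$, and for $\psi=F_{\SC}(s)$
\[Q_\alpha(\psi)=2\sqrt\alpha\,s,\quad r(\alpha,\psi)=\frac{\sqrt{1-s^2}}{\pi\sqrt\alpha},\quad\tau_\psi(\alpha)=\frac{2(1-s^2)^{3/2}}{3\pi}\Big(\sqrt2-\frac1{\sqrt\alpha}\Big).\]
By \eqref{eq:plancherel}, the meridian $Q^\lambda_\alpha(\Psi_{2An})$ differs from $2\sqrt\alpha\,s_{An}$ by $O(n^{-3/10})$ in probability, uniformly in $\alpha$. Substitute $\alpha=t/(2A)$ and use Brownian scaling. Jointly with $S$ and uniformly on $[0,t_0]$, we get the convergence in distribution
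\[\frac{u_{\lceil tn\rceil}-2\sqrt{tn}\,s_{An}}{n^{1/4}}\to\sqrt{\frac{2\pi}3}\,(1-S^2)^{1/4}\sqrt t\,\Big(B(t^{-1/2})-B(A^{-1/2})\Big).\]
By tightness, replacing $s_{An}$ with $S$ changes the left-hand side by $O(A^{-1/4})$ in probability, uniformly in $n$. Now let $A\to\infty$. By time inversion, $\sqrt t\,B(t^{-1/2})$ has the same law as $B(\sqrt t)$.\qed

\section{Back to the particles. Proof of Theorem~\ref{thm:particle}}\label{sec:particles}

Let $\lambda$ be the rectangle with $N$ rows and $M$ columns. Rost's correspondence, in the form given in \cite[Section~7]{RS15} and \cite[Section~11]{MS22}, is a bijection between the standard tableaux of shape $\lambda$ and the histories. Under this bijection the position of the second class particle at time $k$ is the $u$-coordinate of $\pat_k$.

The rectangle has a single corner, so $\sigma^\lambda$ is the unit mass at $(M-N)/\sqrt n$, and Assumption~\ref{ass} holds. For $\psi=F_{\SC}(s)$, formula \eqref{eq:bridge} gives
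\begin{gather*}
Q^\lambda_t(\psi)=t\,\frac{M-N}{\sqrt n}+2\sqrt{t(1-t)}\,s,\qquad r(t,\psi)=\frac{\sqrt{1-s^2}}{\pi\sqrt{t(1-t)}},\\
\tau_\psi(t)=\frac{2(1-s^2)^{3/2}}{3\pi}\cdot\frac{2t-1}{\sqrt{t(1-t)}}.
\end{gather*}
Moreover $\Psi_n=F_{\SC}(S_n)$, and $|S_n|<1$ with probability tending to one. On that event the function in Theorem~\ref{thm:particle} is $Z_n$. By Theorem~\ref{thm:CLT} and Brownian scaling, it converges to \eqref{eq:limit-rect} on each interval $[0,\beta]$ with $\beta<1$.

To reach $t=1$, read a history backwards and reflect the sites by $x\mapsto M-N-x$. This is an involution on the set of histories, and it replaces $u_k$ by $M-N-u_{n+1-k}$. So it replaces $S_n$ by $-S_n+O(n^{-1/2})$, and the function $Z_n(t)$ by $-Z_n(1-t)+O(n^{-1/4})$. Hence \eqref{eq:polar} holds also for the interval $[1-\delta,1]$, and the convergence is uniform on $[0,1]$.\qed

\begin{thebibliography}{BBFM23}

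\bibitem[BN08]{BN08} S.~Belinschi and A.~Nica, \emph{On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution}, Indiana Univ. Math. J. 57 (2008).

\bibitem[BV93]{BV93} H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993).

\bibitem[Bia97]{Bia97} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).

\bibitem[Bia98]{Bia98} P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. 138 (1998).

\bibitem[BBFM23]{BBFM23} J.~Borga, C.~Boutillier, V.~Féray and P.-L.~Méliot, \emph{A determinantal point process approach to scaling and local limits of random Young tableaux}, arXiv:2307.11885.

\bibitem[DR78]{DR78} R.~Durrett and S.~Resnick, \emph{Functional limit theorems for dependent variables}, Ann. Probab. 6 (1978).

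\bibitem[Fre75]{Fre75} D.~Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975).

\bibitem[HL19]{HL19} J.~Huang and B.~Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields 175 (2019).

\bibitem[Juc74]{Juc74} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974).

\bibitem[Ker00]{Ker00} S.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. 34 (2000).

\bibitem[MarŚ23]{MarS23} M.~Marciniak and P.~Śniady, \emph{Fluctuations of Schensted row insertion}, arXiv:2302.03762.

\bibitem[MŚ22]{MS22} Ł.~Maślanka and P.~Śniady, \emph{Second class particles and limit shapes of evacuation and sliding paths for random tableaux}, Doc. Math. 27 (2022); arXiv:1911.08143.

\bibitem[Mat94]{Mat94} A.~Matytsin, \emph{On the large-$N$ limit of the Itzykson--Zuber integral}, Nuclear Phys. B 411 (1994).

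\bibitem[PR07]{PR07} B.~Pittel and D.~Romik, \emph{Limit shapes for random square Young tableaux}, Adv. in Appl. Math. 38 (2007).

\bibitem[Rap25]{Rap25} G.~Raposo, \emph{Global fluctuations for standard Young tableaux}, arXiv:2507.18601.

\bibitem[Rom04]{Rom04} D.~Romik, \emph{Explicit formulas for hook walks on continual Young diagrams}, Adv. in Appl. Math. 32 (2004).

\bibitem[RŚ15]{RS15} D.~Romik and P.~Śniady, \emph{Jeu de taquin dynamics on infinite Young tableaux and second class particles}, Ann. Probab. 43 (2015).

\bibitem[RŚ26]{RS26} D.~Romik and P.~Śniady, \emph{Jeu de taquin forests and the inverse infinite RSK correspondence}, arXiv:2607.24018.

\bibitem[vSW19]{vSW19} P.~von Soosten and S.~Warzel, \emph{Random characteristics for Wigner matrices}, Electron. Commun. Probab. 24 (2019).

\bibitem[Sta99]{Sta99} R.~Stanley, \emph{Enumerative combinatorics}, Vol.~2, Cambridge University Press, 1999.

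\bibitem[Sta09]{Sta09} R.~Stanley, \emph{Promotion and evacuation}, Electron. J. Combin. 16(2) (2009).

\end{thebibliography}

\end{document}
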